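\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tA}{\tilde A}
\newcommand{\cK}{\check K}
\newcommand{\ba}{\bar\alpha}
\newcommand{\TF}{{\rm TF}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\nn}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On the initial boundary value problem for the BSSN and Z4c formulations of the Einstein equations}
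\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove local well-posedness of an initial boundary value problem for the BSSN and Z4c formulations of the Einstein vacuum equations, with Bona--Mass\'o slicing and the hyperbolic Gamma-driver shift. The result holds for the full nonlinear equations, without smallness or symmetry, and allows initial data that violate the constraints. The boundary conditions preserve the constraints and absorb gravitational waves at normal incidence. Following the work of Fournodavlos--Smulevici in the maximal gauge, we evolve the second fundamental form by wave equations and impose the momentum constraint on the boundary. For a suitably weighted energy, the flux then consists of a dissipative term and the time derivative of an integral over the cross section of the boundary, which a sharp trace inequality allows us to absorb. The new difficulty is that the lapse, the shift and the gravitational field travel at different speeds and are coupled at top order. We remove this coupling by a change of unknowns, whose cost at the boundary is paid by the dissipation.
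\end{abstract}

\section{Introduction}

The Einstein vacuum equations (EVE)
\begin{equation}\label{EVE}
\mathrm{Ric}({\bf g})=0
\end{equation}
become an evolution system once a gauge has been chosen and multiples of the constraints have been added. Different choices lead to systems with different characteristics. A large part of numerical relativity relies on the BSSN system \cite{SN,BS} and its relatives Z4c \cite{BH} and CCZ4 \cite{CCZ4}. These are coupled to the \emph{moving puncture gauge}, in which the lapse and the shift obey hyperbolic equations of their own \cite{BM,Alc,Cam,Bak}. The hyperbolicity of these systems, and with it their Cauchy problem, is well understood \cite{BeS,GM2,BH}.

In a computation, the time slices are usually cut off at an artificial timelike boundary $\cT$. One then needs boundary conditions which
\begin{itemize}
\item make the evolution well-posed, also for data that violate the constraints, since numerical errors produce such data,
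\item preserve the constraints, so that exact data give solutions of \eqref{EVE},
\item let gravitational radiation leave the domain.
\end{itemize}
Well-posed, constraint preserving problems are known for other reductions of \eqref{EVE}. We mention the frame formulation of Friedrich--Nagy \cite{FN}, the harmonic formulation of Kreiss--Reula--Sarbach--Winicour \cite{KRSW} and the maximal gauge formulation of Fournodavlos--Smulevici \cite{FS}, as well as the more recent works \cite{FS2,AA,SV}. These do not apply to the moving puncture systems, whose principal parts are different.

For BSSN, Beyer--Sarbach \cite{BeS} obtained a well-posed problem when the shift is prescribed, with boundary conditions that do not preserve the constraints. Constraint preserving conditions were proposed by Gundlach--Mart\'in-Garc\'ia \cite{GM1} and, for the dynamical gauge, by N\'u\~nez--Sarbach \cite{NS}, who proved well-posedness for the linearisation at Minkowski space. For Z4c, Ruiz--Hilditch--Bernuzzi \cite{RHB} and Hilditch--Ruiz \cite{HR} studied boundary stability in the frozen coefficient approximation. To our knowledge, the nonlinear problem has remained open for both systems. We refer to \cite{ST} for a survey.

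In this paper, we solve it. Our starting point is the main idea of \cite{FS}, where a connection with BSSN is anticipated but not pursued. There, the momentum constraint supplies three of the boundary conditions for the wave equation \cite{CBR} satisfied by the second fundamental form. With the right weights in the energy, the resulting flux is a total time derivative, and it is absorbed by a trace inequality. We use the following boundary conditions, given precisely in Subsection \ref{subsec:bc}:
\begin{itemize}
\item The shift vanishes and the lapse satisfies a Sommerfeld condition.
\item The momentum constraint holds. For Z4c, it is modified by the gradient of the constraint variable $\Theta$, which itself satisfies a Sommerfeld condition.
\item The two radiative components of the second fundamental form satisfy an absorbing condition depending on a parameter $\tau\in(0,1)$. The limiting value $\tau=1$ would prescribe the Weyl scalar $\Psi_0$.
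\end{itemize}

To state the result, let $\Sigma\subset\mathbb R^3$ be a compact domain with smooth boundary. The unknown $U$ consists of the lapse $\alpha$, the shift $\beta$, the conformal factor $\phi$, the conformal metric $\tg$ and the fields $\cK,\tA,\Gamma,B,\Theta$ of Section \ref{sec:fram}. The gauge is specified by a smooth function $f(\alpha)>0$ and constants $\mu>0$, $\eta\in\mathbb R$. We call values of $(\alpha,\phi,\tg)$ \emph{admissible} if $\alpha>0$, $\tg>0$ and
\begin{equation}\label{nonres}
4\mu e^{4\phi}\neq3\alpha^2f(\alpha),\qquad\text{and, in the case of Z4c, also}\quad 4\mu e^{4\phi}\neq3\alpha^2 .
\end{equation}
Finally, we set
\begin{equation}\label{norms}
|w|_k=\sum_{j\le k}\|\p_t^jw(t)\|_{H^{k-j}(\Sigma)},\qquad
\|U(t)\|_s=|(\alpha,\beta)|_{s+1}+|(\phi,\tg,\tA,\Gamma,\Theta)|_s .
\end{equation}

\begin{theorem}\label{main}
Let $\tau\in(0,1)$ and let $s\ge6$ be an integer. Consider the BSSN or the Z4c system \eqref{phi}--\eqref{gauge}, with the boundary conditions \eqref{bc1}--\eqref{bc5}. Take smooth initial data with admissible values, not necessarily satisfying the constraints, and smooth boundary data $(q,\psi)$ compatible with them in the sense of Subsection \ref{subsec:bc}.
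\begin{enumerate}
\item[(i)] There are $T>0$ and a unique smooth solution $U$ on $[0,T]\times\Sigma$. Both $T^{-1}$ and $\sup_t\|U(t)\|_s$ are bounded in terms of $\|U(0)\|_s$, $\|(q,\psi)\|_{C^{s+1}}$ and a compact set of admissible values containing those of the initial data.
\item[(ii)] Two solutions whose data obey the same bounds satisfy
\[
\sup_{t\le T}\|(U-U')(t)\|_{s-1}\le C\big(\|(U-U')(0)\|_{s-1}+\|(q-q',\psi-\psi')\|_{C^s}\big).
\]
\item[(iii)] If the constraints \eqref{constraints} and $\Theta$ vanish initially, then they vanish everywhere and the metric \eqref{metric} solves \eqref{EVE}.
\end{enumerate}
\end{theorem}

\begin{remark}
Conditions \eqref{nonres} say that the longitudinal part of the shift travels at a speed different from that of the lapse and, for Z4c, from that of light. Restrictions of this kind already occur in the hyperbolicity analysis of the Cauchy problem \cite{BeS,GM2}. The choice $f=2/\alpha$ gives $1+\log$ slicing.
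\end{remark}

\begin{remark}
Every smooth solution of the vacuum constraints on $\Sigma$, together with any admissible lapse, can be completed to compatible data, see Remark \ref{rem:comp}.
\end{remark}

\begin{remark}
The same norm $\|\cdot\|_s$ measures the data and the solution. As in \cite{FS}, it contains equally many derivatives of the spatial metric and of the second fundamental form. Initially, it is controlled by the $H^{s+1}$ norm of $(\alpha,\beta,\phi,\tg)$ and the $H^s$ norm of the other fields. We do not treat the endpoint $\tau=1$, see Remark \ref{rem:tau}. Note also that our conditions reflect shift waves and violations of the momentum constraint.
\end{remark}

In Section \ref{sec:fram}, we reduce the equations to a system of wave equations coupled to ordinary differential equations. Its principal part is triangular, as observed at the linear level in \cite{NS}. However, the lapse enters the other equations with one derivative too many for a direct energy estimate. In Section \ref{sec:loc}, we cancel these terms by correcting the highest time derivatives of the shift and of the second fundamental form with derivatives of the lapse. The corrected unknowns have inhomogeneous boundary data, which we control through the Sommerfeld condition. The argument of \cite{FS} enters in Lemmas \ref{lem:trace} and \ref{lem:energy}. Spatial derivatives are recovered by elliptic estimates, in the manner of \cite{DH}. The constraints are propagated in Section \ref{sec:eve}.

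\section{Framework}\label{sec:fram}

On $[0,T]\times\Sigma$, we consider metrics
\begin{equation}\label{metric}
{\bf g}=-\alpha^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).
\end{equation}
We write $\p_0=\p_t-\beta^k\p_k$ and $L_0=\p_t-\mathcal L_\beta$. The connection, Laplacian and Ricci tensor of $\gamma$ are $D,\Delta,R_{ij}$, and TF denotes the trace-free part. The first and second fundamental forms of the slices are parametrised by
\[
\gamma_{ij}=e^{4\phi}\tg_{ij},\qquad K_{ij}=e^{4\phi}\big(\tA_{ij}+\tfrac13K\tg_{ij}\big),\qquad K=\cK+2\Theta,
\]
where $\det\tg=1$ and $\tg^{ij}\tA_{ij}=0$. As usual, these two algebraic relations are part of the definition of the unknowns. Indices of $\tA$ are raised with $\tg$. The constraints are
\begin{equation}\label{constraints}
H=R+K^2-K_{ij}K^{ij},\qquad M_i=D^jK_{ij}-D_iK,\qquad C^i=\Gamma^i+\p_j\tg^{ij}.
\end{equation}
With $S_{ij}=\tg_{k(i}\p_{j)}C^k$, and with $\tilde\Gamma^i_{jk}$ the Christoffel symbols of $\tg$, the evolution equations read
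\begin{align}
\p_0\phi&=-\tfrac16\alpha K+\tfrac16\p_k\beta^k,\label{phi}\\
\p_0\tg_{ij}&=-2\alpha\tA_{ij}+2\tg_{k(i}\p_{j)}\beta^k-\tfrac23\tg_{ij}\p_k\beta^k,\label{tg}\\
\p_0\cK&=-\Delta\alpha+\alpha K_{ij}K^{ij}+\ell,\label{K}\\
\p_0\tA_{ij}&=e^{-4\phi}\big[\alpha(R_{ij}+S_{ij})-D_iD_j\alpha+\ell\big]^{\TF}+\alpha(K\tA_{ij}-2\tA_{ik}\tA^k{}_j)\notag\\
&\quad+2\tA_{k(i}\p_{j)}\beta^k-\tfrac23\tA_{ij}\p_k\beta^k,\label{A}\\
\p_0\Gamma^i&=\tg^{jk}\p_j\p_k\beta^i+\tfrac13\tg^{ij}\p_j\p_k\beta^k-\Gamma^j\p_j\beta^i+\tfrac23\Gamma^i\p_j\beta^j-2\tA^{ij}\p_j\alpha\notag\\
&\quad+2\alpha\big(\tilde\Gamma^i_{jk}\tA^{jk}+6\tA^{ij}\p_j\phi-\tfrac13\tg^{ij}\p_j(2\cK+\Theta)\big)+\ell,\label{Gamma}\\
\p_0\Theta&=\tfrac12\alpha(H+\gamma^{ij}S_{ij})+\ell,\label{Theta}\\
\p_0\alpha&=-\alpha^2f\cK,\qquad\p_0\beta^i=\mu B^i,\qquad\p_0B^i=\p_0\Gamma^i-\eta B^i.\label{gauge}
\end{align}
This is the Z4c system. The BSSN system is obtained by setting $\Theta\equiv0$ and dropping \eqref{Theta}. We treat both at once, and in the BSSN case everything that refers to $\Theta$ is to be omitted.

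We assign \emph{order} $0$ to $\alpha,\beta,\phi,\tg$ and order $1$ to $\cK,\tA,\Gamma,B,\Theta$. Each derivative raises the order by one. The symbol $\ell$ stands for any fixed expression linear in $(C,\Theta)$, whose coefficients are smooth functions of the quantities of order at most one that contain no time derivative. This covers constraint damping terms, the usual variants of BSSN, and CCZ4.

Equations \eqref{phi}--\eqref{tg} are equivalent to $L_0\gamma_{ij}=-2\alpha K_{ij}$. Moreover,
\[
\tg^{ij}M_j=\p_j\tA^{ij}+\tilde\Gamma^i_{jk}\tA^{jk}+6\tA^{ij}\p_j\phi-\tfrac23\tg^{ij}\p_jK .
\]
Differentiating \eqref{tg}, we therefore see that \eqref{Gamma} is equivalent to
\begin{equation}\label{C}
\p_0C^i=2\alpha\tg^{ij}(M_j+\p_j\Theta)+\ell .
\end{equation}
The following is a version of the computation in \cite{CBR}.

\begin{proposition}\label{prop:ric}
If \eqref{phi}, \eqref{tg} and \eqref{Gamma} hold, then, up to a smooth function of quantities of order at most two,
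\begin{equation}\label{dric}
\p_0(R_{ij}+S_{ij})=\alpha(\Delta K_{ij}-D_iD_j\cK).
\end{equation}
\end{proposition}

\begin{proof}
The variation of the Ricci tensor is
\[
L_0R_{ij}=\Delta(\alpha K_{ij})+D_iD_j(\alpha K)-2D^kD_{(i}(\alpha K_{j)k}).
\]
Its part of order three is $\alpha(\Delta K_{ij}-D_iD_jK-2D_{(i}M_{j)})$. By \eqref{C}, the part of order three of $\p_0S_{ij}$ is $2\alpha(D_{(i}M_{j)}+D_iD_j\Theta)$. Their sum is \eqref{dric}.
\end{proof}

\subsection{Boundary data and boundary conditions}\label{subsec:bc}

Let $\nu$ be the outward $\gamma$-unit normal of $\p\Sigma$. For a 2-tensor, $[\,\cdot\,]^\wedge$ denotes the symmetric trace-free part of its restriction to $T\p\Sigma$.

{\it Boundary data}: These are a function $q$ and a symmetric tensor $\psi_{ij}$ on $[0,1]\times\p\Sigma$. On $\cT=[0,T]\times\p\Sigma$ we impose
\begin{gather}
\beta=0,\label{bc1}\\
\p_0\alpha+\alpha\sqrt f\,\nu^i\p_i\alpha=q,\label{bc2}\\
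M_i+\tfrac43\p_i\Theta=0,\label{bc3}\\
\big[\alpha^{-1}(L_0K_{ij}+D_iD_j\alpha)+K_{ik}K^k{}_j+\nu^kD_kK_{ij}-\tau\nu^kD_iK_{jk}-\psi_{ij}\big]^\wedge=0,\label{bc4}\\
\p_0\Theta+\alpha\nu^i\p_i\Theta=0.\label{bc5}
\end{gather}
These are nine conditions for BSSN and ten for Z4c. Note that \eqref{bc3} says $D^jK^{\TF}_{ij}=\frac23D_i\cK$.

\begin{remark}
For a vacuum metric and $\tau=1$, \eqref{bc4} prescribes the curvature components ${\bf R}(l,\cdot,l,\cdot)^\wedge$, where $l$ is the outgoing null normal of $\p\Sigma$. This is $\Psi_0$. The term containing $\tau$ has only tangential derivatives. Hence, for every $\tau$, a linear plane wave that meets a flat boundary orthogonally is not reflected when $\psi=0$.
\end{remark}

{\it Initial data and compatibility conditions}: The initial data are the values of $U$ at $t=0$. Through \eqref{phi}--\eqref{gauge}, they determine a formal power series solution in $t$. We call the initial and boundary data \emph{compatible} if this series satisfies \eqref{bc1}--\eqref{bc5} to all orders.

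\subsection{The reduced equations and boundary conditions}

We pass to coordinates $y$ defined by $x=\Phi(t,y)$, where $\p_t\Phi=-\beta$ and $\Phi(0,y)=y$. By \eqref{bc1}, $\Phi(t,\cdot)$ is a diffeomorphism of $\Sigma$ fixing $\p\Sigma$. Tensor components still refer to the coordinates $x$, but are viewed as functions of $(t,y)$. Then $\p_0$ becomes $\p_t$, and $\p_i=J_i^k\p_{y^k}$, where
\begin{equation}\label{J}
\p_tJ^k_i=J^l_i(\p_{y^l}\beta^j)J^k_j,\qquad J|_{t=0}=\mathrm{Id}.
\end{equation}
We use \eqref{gauge} to eliminate
\[
\cK=-\frac{\p_t\alpha}{\alpha^2f},\qquad B=\frac{\p_t\beta}{\mu},\qquad\Gamma=\frac{\p_t\beta+\eta\beta}{\mu}+\Gamma_*,\qquad\text{where }\p_t\Gamma_*=0 .
\]

Next, we choose a frame. Let $n(y)$ be a smooth extension to $\Sigma$ of the Euclidean outward unit normal, with $|n|=1$ in a collar of $\p\Sigma$. Let $Q$ be the positive square root of the matrix $\alpha^2\gamma^{ij}J^k_iJ^l_j$. In the collar, $n$ and $Qn$ form an acute angle. Let $O$ be the rotation in their plane that turns $n$ towards $Qn$ by this angle, multiplied by a cutoff supported in the collar and equal to $1$ near $\p\Sigma$. We set
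\[
X_a=(QO)^k{}_a\,\p_{y^k},\qquad X_n=n_aX_a,\qquad X_{ab}=X_a^kX_b^l\p_{y^k}\p_{y^l},\qquad\Delta_X=X_{aa}.
\]
Repeated frame indices are summed. The frame $\alpha^{-1}X_a$ is $\gamma$-orthonormal and depends smoothly on $(y,\alpha,\phi,\tg,J)$. On $\p\Sigma$, we have $X_n=\alpha\nu$, and $\xi_aX_a$ is tangent to $\p\Sigma$ whenever $\xi\perp n$. Thus the normal has the components $n_a$, whatever the solution. We write $X_a=Y_a^i\p_i$, and $\theta_{ai}$ for the inverse of $Y$.

Let $A_{ab}$ be the components of $K^{\TF}$ in the frame $\alpha^{-1}X_a$. They take values in the space $\mathbb S$ of trace-free symmetric $3\times3$ matrices. The new unknowns are
\[
u=(\alpha,\beta,A,\Theta),\qquad z=(\phi,\tg,J,\Gamma_*),
\]
where $z$ has order $0$ and $A$ has order $1$. Equations \eqref{phi}, \eqref{tg}, \eqref{J} form an ordinary differential equation
\begin{equation}\label{ode}
\p_tz=\mathcal Z(y,z,\alpha,\p_t\alpha,\p_y\beta,A,\Theta),
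\end{equation}
which preserves $\det\tg=1$. We always use it to eliminate time derivatives of $z$.

Set $\kappa=\mu e^{4\phi}/\alpha^2$, so that \eqref{nonres} reads $4\kappa\neq3f$ and $4\kappa\ne3$. We write $\ba$ for the lapse where it acts as a coefficient.

\begin{proposition}\label{prop:red}
For smooth fields, and as long as $\Phi$ is a diffeomorphism of $\Sigma$, the problem \eqref{phi}--\eqref{gauge}, \eqref{bc1}--\eqref{bc5} is equivalent to \eqref{ode} together with
\begin{align}
\p_t^2\alpha-f\Delta_X\alpha&=F_1,\label{w1}\\
\p_t^2\Theta-\Delta_X\Theta&=F_2,\label{w2}\\
\p_t^2\beta^i-\kappa\big(\Delta_X\beta^i+\tfrac13Y^i_a\theta_{bj}X_{ab}\beta^j\big)-\frac{4\kappa}{3\ba f}Y^i_aX_a\p_t\alpha+\frac{2\kappa\ba}{3}Y^i_aX_a\Theta&=F^i_3,\label{w3}\\
\p_t^2A_{ab}-\Delta_XA_{ab}+\frac{f-1}{\ba^2f}(X_{ab}\p_t\alpha)^{\TF}&=(F_4)_{ab},\label{w4}
\end{align}
and the boundary conditions
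\begin{gather}
\p_t\alpha+\sqrt fX_n\alpha=G_1,\qquad\p_t\Theta+X_n\Theta=G_2,\qquad\beta=0,\label{b1}\\
X_bA_{ab}+\frac{2}{3\ba^2f}X_a\p_t\alpha=(G_3)_a,\label{b2}\\
\big[\p_tA_{ab}+\ba^{-2}X_{ab}\alpha+X_nA_{ab}-\tau n_cX_aA_{bc}\big]^\wedge=(G_4)_{ab}.\label{b3}
\end{gather}
The initial values of $\p_tu$ are those given by \eqref{A}, \eqref{Theta} and \eqref{gauge}. Here $G_1=q$ and $G_2=0$. The terms $F_1,F_3,G_3,G_4$ are smooth functions of $y$, $\psi$ and the quantities of order at most one, and $F_2,F_4$ are smooth functions of $y$ and the quantities of order at most two.
\end{proposition}

\begin{proof}
After the elimination of $\cK,B,\Gamma$, equations \eqref{K} and \eqref{Gamma} are precisely \eqref{w1} and \eqref{w3}. Given \eqref{tg}, equation \eqref{A} is consistent with $\tg^{ij}\tA_{ij}=0$. It is therefore equivalent to an $\mathbb S$-valued equation $\p_tA=\mathcal A$, where $\mathcal A$ equals the frame components of $[\alpha(R_{ij}+S_{ij})-D_iD_j\alpha]^{\TF}$ up to terms of order one. By Proposition \ref{prop:ric}, up to terms of order two,
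\[
\p_t\mathcal A=\alpha^2\Delta A-\alpha^2(DD\cK)^{\TF}-(DD\p_t\alpha)^{\TF}=\Delta_XA+\frac{1-f}{\alpha^2f}(X_{ab}\p_t\alpha)^{\TF}.
\]
This identity uses only \eqref{ode} and \eqref{w3}. Thus \eqref{w4} is the equation $\p_t(\p_tA-\mathcal A)=0$, which is equivalent to \eqref{A} for our choice of $\p_tA(0)$. In the same way, the trace of \eqref{dric}, which is $2\alpha\Delta\Theta$, turns the time derivative of \eqref{Theta} into \eqref{w2}.

Conditions \eqref{b2}--\eqref{b3} are the frame components of \eqref{bc3}--\eqref{bc4}, multiplied by $\alpha$. The derivatives of the trace $K$ drop out of \eqref{bc4} under the projection. Finally, given a solution of the reduced problem, $\Phi=y-\int_0^t\beta$ satisfies $(\p_y\Phi)^{-1}=J$, by uniqueness for \eqref{J}.
\end{proof}

\begin{remark}\label{rem:comp}
Suppose that $H,M,C,\Theta$ vanish at $t=0$. The propagation equations of Section \ref{sec:eve} are homogeneous, so these quantities vanish to all orders in the formal solution, and \eqref{bc3}, \eqref{bc5} hold formally. Conditions \eqref{bc2}, \eqref{bc4} only fix Taylor coefficients of $q,\psi$. As for \eqref{bc1}, equations \eqref{w1}--\eqref{w3} show that on $\{0\}\times\p\Sigma$
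\[
\p_t^{2j}\beta=N^j\p_\nu^{2j}\beta+\dots,\qquad\p_t^{2j+1}\beta=\mu N^j\p_\nu^{2j}B+\dots
\]
for an invertible matrix $N$. The omitted terms contain fewer than $2j$ normal derivatives of $(\beta,B)$, except that the second formula may contain $\p_\nu^{2j}\beta$. We can thus choose the even normal derivatives of $\beta$ and $B$ successively so that \eqref{bc1} holds to all orders, and apply Borel's lemma. This does not affect the constraints or \eqref{nonres}.
\end{remark}

\section{Local existence}\label{sec:loc}

In this section we prove parts (i) and (ii) of Theorem \ref{main}. We work in the coordinates $(t,y)$, with $T\le1$, and $\p$ denotes any space or time derivative.

We first regard \eqref{w1}--\eqref{b3} as a \emph{linear} problem for $u$. The sources $F_i,G_i$ are given smooth functions on $[0,T]\times\Sigma$. The coefficients $X,Y,\theta,f,\kappa,\ba$ are evaluated on a given smooth function $c=(\bar z,\ba)$. We assume that $c$ takes values in a compact set $\mathcal K$ on which $(\alpha,\phi,\tg)$ is admissible and $J$ is invertible.

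We begin with the algebraic structure of \eqref{b2}--\eqref{b3}. Where $|n|=1$, a matrix $W\in\mathbb S$ is determined by
\[
w=W_{ab}n_an_b,\qquad v=Wn-wn,\qquad\hat W=[W]^\wedge .
\]
Its tangential block is $\hat W-\frac12w(\mathrm{Id}-n\otimes n)$. We define linear maps $P(\xi)=\xi_aP^a$ on $\mathbb S$ by $P(n)=0$ and
\[
P(\xi)(\hat W,v,w)=\big(\tau[\xi\otimes v]^\wedge,\ -\hat W\xi+\tfrac12w\xi,\ -\xi\cdot v\big)\qquad\text{for }\xi\perp n .
\]
Then the operator $\mathfrak BW=X_nW-P^bX_bW$ satisfies
\begin{equation}\label{Bop}
((\mathfrak BW)n)_a=X_bW_{ab},\qquad[\mathfrak BW]^\wedge=[X_nW_{ab}-\tau n_cX_aW_{bc}]^\wedge .
\end{equation}
Hence \eqref{b2}--\eqref{b3} together prescribe $\mathfrak BA+\p_t\hat A$. We equip $\mathbb S$ with the weighted inner product
\begin{equation}\label{weights}
(W,W)=\tau^{-1}|\hat W|^2+|v|^2+\tfrac12w^2 .
\end{equation}
The ratio of the last two weights is the one used in \cite{FS}. We extend \eqref{weights} to a smooth family of inner products over $\Sigma$, and cut off $P^a$ inside the collar where \eqref{weights} holds. Set
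\begin{equation}\label{aab}
\fa^{ab}=\delta^{ab}-n_aP^b+n_bP^a .
\end{equation}

\begin{lemma}\label{lem:trace}
The maps $P(\xi)$ are skew for \eqref{weights}, and $\|P(\xi)\|\le\sigma|\xi|$, where $\sigma=\sqrt{(1+\tau)/2}<1$. Consequently,
\begin{equation}\label{aprop}
(\fa^{ab})^*=\fa^{ba},\qquad\fa^{ab}X_{ab}=\Delta_X,\qquad n_a\fa^{ab}X_b=\mathfrak B\ \text{ on }\p\Sigma,
\end{equation}
and
\begin{equation}\label{garding}
\|W\|_{H^1}^2\lesssim\int_\Sigma(\fa^{ab}X_bW,X_aW)\,dy+C\|W\|_{L^2}^2,
\end{equation}
with constants depending on $\mathcal K$ and the $C^1$ norm of $c$. Moreover, $(\Delta_X,\mathfrak B)$ satisfies the complementing condition of \cite{ADN}.
\end{lemma}

\begin{proof}
For $\xi\perp n$,
\[
(P(\xi)W,W)=\hat W(\xi,v)+v\cdot(-\hat W\xi+\tfrac12w\xi)-\tfrac12w\,\xi\cdot v=0 .
\]
This gives \eqref{aprop}. The skew map $P(\xi)$ exchanges the subspace of the $v$'s with its orthogonal complement, so its norm is attained on that subspace. There, using $|[\xi\otimes v]^\wedge|^2=\frac12|\xi|^2|v|^2$, we have
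\[
\|P(\xi)v\|^2=\tfrac\tau2|\xi|^2|v|^2+\tfrac12(\xi\cdot v)^2\le\sigma^2|\xi|^2|v|^2 .
\]

By a partition of unity, it suffices to prove \eqref{garding} with frozen coefficients. After a linear change of variables, $X_a=\p_a$. In the whole space, the antisymmetric part of $\fa^{ab}$ integrates to zero. In the half space $\{n\cdot y<0\}$, we have
\[
\int(\fa^{ab}\p_bW,\p_aW)=\|\p_yW\|^2-2\int(P^b\p_bW,\p_nW).
\]
The last term equals the boundary integral $-\oint(P^b\p_bW,W)$. By Plancherel's theorem in the tangential variables, it satisfies the trace inequality
\begin{equation}\label{trace}
\Big|\oint(P^b\p_bW,W)\Big|\le2\sigma\|\p_{\rm tan}W\|\,\|\p_nW\|\le\sigma\|\p_yW\|^2 .
\end{equation}
Since $\sigma<1$, this proves \eqref{garding}. Finally, $W=e^{|\xi|n\cdot y+i\xi\cdot y}W_0$ with $0\ne\xi\perp n$ satisfies $\mathfrak BW=0$ only if $|\xi|W_0=iP(\xi)W_0$, which forces $W_0=0$.
\end{proof}

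\begin{remark}\label{rem:tau}
For $\tau=1$, the constant in \eqref{trace} is exactly $1$ and the lemma is false. Indeed, the Hessian of any harmonic function then satisfies $\mathfrak BW=0$ in the half space. Static gauge modes of this kind were identified as an obstruction in the model problem of \cite{RS}.
\end{remark}

We turn to the basic energy estimates. Let $Z$ denote $\p_t$ or one of the vector fields $\p_{y^a}-n_an_b\p_{y^b}$. These span the tangent space of $\cT$. We write $\|\cdot\|_\cT$ for the norm of $L^2([0,t]\times\p\Sigma)$. For a solution $w$ of an equation with source $F$, we set
\[
E=|w(0)|_1^2+\int_0^t\big(|w|_1^2+\|F\|_{L^2}^2\big).
\]

\begin{lemma}\label{lem:energy}
The following hold for smooth $w$, with constants depending on $\mathcal K$ and the $C^1$ norm of $c$.
\begin{enumerate}
\item[(a)] Let $p=f$ or $p=1$. If $\p_t^2w-p\Delta_Xw=F$, and $\p_tw+\sqrt pX_nw=G$ on $\cT$, then
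\[
|w(t)|_1^2+\|\p w\|_\cT^2\lesssim E+\|G\|_\cT^2 .
\]
\item[(b)] If $\mathcal Lw_a:=\p_t^2w_a-\kappa(\Delta_Xw_a+\frac13X_{ab}w_b)=F_a$, then
\[
|w(t)|_1^2\lesssim E+\sum_Z\|Zw\|_\cT^2 .
\]
\item[(c)] If $w$ is $\mathbb S$-valued, $\p_t^2w-\Delta_Xw=F$, and $\mathfrak Bw+\p_t\hat w=G+\hat G'$ on $\cT$, with $G$ defined on $[0,T]\times\Sigma$, then
\[
|w(t)|_1^2\lesssim E+\|G(0)\|_{L^2}^2+\int_0^t|G|_1^2+\|G'\|_\cT^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each equation has the form $\p_t^2w-\fa^{ab}X_{ab}w=F$ with $(\fa^{ab})^*=\fa^{ba}$. In (a), $\fa^{ab}=p\delta^{ab}$. In (b), $(\fa^{ab})_{cd}=\kappa(\delta^{ab}\delta_{cd}+\frac13\delta^a_c\delta^b_d)$. In (c), $\fa^{ab}$ is \eqref{aab}. The energy
\[
e=\tfrac12\int_\Sigma(\p_tw,\p_tw)+(\fa^{ab}X_bw,X_aw)+C_*(w,w)
\]
is equivalent to $|w|_1^2$ for large $C_*$. In case (c), this is \eqref{garding}. By the choice of frame,
\[
\int_\Sigma X_ah_a=\oint n_ah_a+O\Big(\int_\Sigma|h|\Big),
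\]
where $\oint$ is taken with respect to a measure comparable to surface measure on $\p\Sigma$. Multiplying the equation by $\p_tw$, we get
\begin{equation}\label{enid}
e'=\oint(\p_tw,n_a\fa^{ab}X_bw)+O\big(|w|_1^2+\|F\|_{L^2}^2\big).
\end{equation}
Multiplying it by $2X_nw$ instead, we get the Rellich identity, cf.\ \cite{LLT}:
\begin{equation}\label{rellich}
\Big|\int_0^t\!\oint(\p_tw,\p_tw)+(n_an_b\fa^{ab}X_nw,X_nw)-(\fa^{ab}\nabla_bw,\nabla_aw)\Big|\lesssim|w(t)|_1^2+E .
\end{equation}
Here $\nabla_a=X_a-n_aX_n$ is tangential, and the mixed terms have cancelled because $(\fa^{ab})^*=\fa^{ba}$.

(a) The flux in \eqref{enid} is $\oint\sqrt p\,(G\p_tw-(\p_tw)^2)$. This bounds $|w(t)|_1$ and $\|\p_tw\|_\cT$. The boundary condition then bounds $\|X_nw\|_\cT$, and \eqref{rellich} bounds $\|\nabla w\|_\cT$.

(b) From \eqref{rellich} and \eqref{enid}, respectively,
\[
\|X_nw\|_\cT^2\lesssim\|\nabla w\|^2_\cT+|w(t)|_1^2+E,\qquad|w(t)|_1^2\lesssim E+\|\p_tw\|_\cT\big(\|X_nw\|_\cT+\|\nabla w\|_\cT\big).
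\]
We insert the first inequality into the second and absorb $|w(t)|_1$.

(c) By \eqref{aprop}, the flux is
\[
\oint(\p_tw,G)+(\p_t\hat w,\hat G')-(\p_t\hat w,\p_t\hat w).
\]
The last two terms are bounded above by $C\oint|G'|^2$. We convert the first one to a volume integral:
\[
\oint(\p_tw,G)=\int_\Sigma(X_n\p_tw,G)+O(|w|_1|G|_1)=\frac d{dt}\int_\Sigma(X_nw,G)+O(|w|_1|G|_1).
\]
After integration in time, the term at time $t$ is at most $\varepsilon|w(t)|_1^2+C_\varepsilon\|G(t)\|_{L^2}^2$. We conclude using $\|G(t)\|^2_{L^2}\lesssim\|G(0)\|_{L^2}^2+\int_0^t|G|_1^2$.
\end{proof}

For the higher order estimates, we use the norms \eqref{norms} and $\nn w_k=|w|_k+|\p_tw|_k$. The latter has the property that
\begin{equation}\label{gain}
|w(t)|_k\le|w(0)|_k+\int_0^t\nn w_k .
\end{equation}
In three dimensions,
\begin{equation}\label{sob}
\|vw\|_{L^2}\lesssim\|v\|_{H^j}\|w\|_{H^k}\qquad\text{if }j,k\ge0,\ j+k\ge2 .
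\end{equation}
It follows that $|\cdot|_k$ and $\nn\cdot_k$ are algebra norms for $k\ge2$. It also follows that, for smooth $h$ and $k\ge3$,
\begin{equation}\label{tame}
|h(w)|_k\le C(|w|_{k-1})(1+|w|_k),\qquad\nn{h(w)}_k\le C(\nn w_{k-1})(1+\nn w_k).
\end{equation}
We measure the solution and the sources by
\begin{align*}
\cN_m&=|\alpha|_{m+1}+|\beta|_{m+1}+|A|_m+|\Theta|_m,\\
\cF_m&=\nn{(F_1,F_3)}_{m-1}+\nn{(F_2,F_4)}_{m-2}+\nn{G_1}_m+\nn{(G_2,G_3,G_4)}_{m-1}.
\end{align*}

\begin{proposition}\label{prop:lin}
Let $m\ge5$ and $\sup_t\nn c_{m-1}\le\Lambda$. Set $\cR=\cN_m+\cF_m+\nn c_m\,\cN_{m-1}$. Then every smooth solution of the linear problem \eqref{w1}--\eqref{b3} satisfies
\begin{equation}\label{linest}
\cN_m(t)^2\lesssim\cE(t):=\cR(0)^2+\int_0^t\cR^2,
\end{equation}
with a constant depending on $c$ only through $\mathcal K$ and $\Lambda$.
\end{proposition}

\begin{proof}
We write $w=\cO_k$ if $|w|_k\lesssim\cR$, and $w=\cO_k^+$ if $\nn w_k\lesssim\cR$. By the trace theorem and \eqref{gain},
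\[
w=\cO_1\ \Rightarrow\ \|w\|_\cT^2\lesssim\cE,\qquad\qquad w=\cO_k^+\ \Rightarrow\ |w(t)|_k^2\lesssim\cE .
\]
All commutators below are estimated by the following rule. Let $h$ be a smooth function of $(y,c)$, and let $v$ be a derivative of $u$ of order $r\le m+1$, where $A$ and $\Theta$ count as being of order one. Then
\begin{equation}\label{rule}
\p^Ih\cdot v=\cO_0\qquad\text{if }|I|+r\le m+2,\text{ and either }|I|\le m\text{ or }\p^I=\p_t\p^{I'},\ |I'|\le m .
\end{equation}
Indeed, if $|I|\le m-1$, we apply \eqref{sob} with $\p^Ih\in H^{m-1-|I|}$ and $v\in H^{m+1-r}$. Otherwise $r\le2$, so that $\|v\|_{L^\infty}\lesssim\cN_{m-1}$, while $\|\p^Ih\|_{L^2}\lesssim1+\nn c_m$ by \eqref{tame}.

We also need elliptic estimates. Let $(L,\mathcal B)$ be $(\Delta_X,X_n)$, or $(\Delta_X,\mathfrak B)$, or the spatial operator on $\beta$ in \eqref{w3} with the homogeneous Dirichlet condition. The last operator is strongly elliptic. By Lemma \ref{lem:trace} and \cite{ADN}, the case $k=0$ of
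\begin{equation}\label{ell}
\|w\|_{H^{k+2}}\lesssim\|Lw\|_{H^k}+\|\mathcal Bw\|_{H^{k+1/2}(\p\Sigma)}+\|w\|_{H^{k+1}}
\end{equation}
holds in each case. Commuting with tangential derivatives, solving for normal derivatives and using \eqref{sob}, we obtain \eqref{ell} for $k\le m-2$. For $k=m-1$, one commutator is not controlled by $\Lambda$, namely the one in which $m$ derivatives fall on the coefficients of a first order $\mathcal B$. In that case $\|c\|_{H^m}\|w\|_{H^3}$ must be added to the right hand side.

\smallskip
{\it Step 1: the lapse and $\Theta$.} Let $w=ZZ'\p_t^{m-2}\alpha$. The fields $Z,Z'$ are tangent to $\cT$, so by \eqref{rule}
\[
\p_t^2w-f\Delta_Xw=\cO_0,\qquad\p_tw+\sqrt fX_nw=\cO_1\ \text{ on }\cT .
\]
In the boundary commutator, a coefficient receives $m$ derivatives only if they include $\p_t^{m-2}$, so \eqref{rule} does apply. Lemma \ref{lem:energy}(a) gives
\begin{equation}\label{hidden}
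|\p_t^m\alpha(t)|_1^2+\sum_{Z,Z'}\|\p ZZ'\p_t^{m-2}\alpha\|_\cT^2\lesssim\cE .
\end{equation}
For $0\le j\le m-1$, differentiation of \eqref{w1} and \eqref{b1} yields
\[
f\Delta_X\p_t^j\alpha=\p_t^{j+2}\alpha+\cO^+_{m-1-j},\qquad\sqrt fX_n\p_t^j\alpha=-\p_t^{j+1}\alpha+\cO^+_{m-j}\ \text{ on }\cT .
\]
Moreover, $\p_t^j\alpha=\cO_{m-j}^+$. We apply \eqref{ell} for $j=m-1,\dots,0$ in turn, starting from \eqref{hidden}. The extra term for $j=0$ is $\|c\|_{H^m}\|\alpha\|_{H^3}$. Its time derivative is bounded by $\nn c_m\cN_{m-1}$, so it is $O(\cE^{1/2})$. We conclude that $|\alpha(t)|_{m+1}^2\lesssim\cE$.

The same argument, with one time derivative fewer, applies to $\Theta$. Altogether,
\begin{equation}\label{step1}
|\alpha(t)|_{m+1}^2+|\Theta(t)|_m^2+\sum_Z\|\p Z\p_t^{m-2}\Theta\|_\cT^2\lesssim\cE .
\end{equation}

\smallskip
{\it Step 2: the shift.} Applying $\p_t^m$ to \eqref{w3}, we find
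\[
\mathcal L(\theta_{ai}\p_t^m\beta^i)=\frac{4\kappa}{3\ba f}X_a\p_t^{m+1}\alpha-\frac{2\kappa\ba}3X_a\p_t^m\Theta+\cO_0 .
\]
The two displayed terms have order $m+2$ and are not controlled. On a gradient, $\mathcal L$ acts to leading order as $\p_t^2-\frac43\kappa\Delta_X$. Hence \eqref{w1} and \eqref{w2} give
\[
\mathcal L(X_a\p_t^{m-1}\alpha)=\Big(1-\frac{4\kappa}{3f}\Big)X_a\p_t^{m+1}\alpha+\cO_0,\qquad
\mathcal L(X_a\p_t^{m-2}\Theta)=\Big(1-\frac{4\kappa}3\Big)X_a\p_t^m\Theta+\cO_0 .
\]
The remainders include $\p\p_t^{m-1}F_1$ and $\p\p_t^{m-2}F_2$, which are controlled by $\cF_m$. Thanks to \eqref{nonres}, we may define
\[
b_a=\theta_{ai}\p_t^m\beta^i-\frac{4\kappa}{\ba(3f-4\kappa)}X_a\p_t^{m-1}\alpha+\frac{2\kappa\ba}{3-4\kappa}X_a\p_t^{m-2}\Theta ,
\]
and then $\mathcal Lb=\cO_0$.

On $\cT$, the first term of $b$ vanishes. Therefore $Zb$ is a combination, with bounded coefficients, of $\p Z\p_t^{m-1}\alpha$, $\p Z\p_t^{m-2}\Theta$ and $\cO_1$ terms. By \eqref{hidden} and \eqref{step1}, $\|Zb\|^2_\cT\lesssim\cE$. Lemma \ref{lem:energy}(b) now bounds $|b(t)|_1^2$ by $\cE$, and by \eqref{step1} the same bound holds for $|\p_t^m\beta(t)|_1^2$.

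We recover the spatial derivatives from \eqref{ell} as in Step 1. The coupling terms in \eqref{w3} are needed only in the norm $|\cdot|_{m-1}$, where \eqref{step1} controls them. Thus $|\beta(t)|_{m+1}^2\lesssim\cE$.

\smallskip
{\it Step 3: the second fundamental form.} Set $\chi=\p_t^{m-2}\alpha$ and
\[
W_{ab}=\p_t^{m-1}A_{ab}+\ba^{-2}(X_{ab}\chi)^{\TF}.
\]
To leading order, $W$ is a time derivative of the electric part of the Weyl tensor. By \eqref{w1}, $\Delta_X\chi=f^{-1}\p_t^m\alpha+\cO_2$. Here we use $|\p_t^{m-2}F_1|_2\le\nn{F_1}_{m-1}$. Hence
\[
(\p_t^2-\Delta_X)\big(\ba^{-2}X_{ab}\chi\big)=\frac{f-1}{\ba^2f}X_{ab}\p_t^m\alpha+\cO_0 .
\]
Combined with $\p_t^{m-1}$ of \eqref{w4}, this gives
\begin{equation}\label{W1}
\p_t^2W-\Delta_XW=\cO_0 .
\end{equation}
Next, we have
\[
X_b\big(\ba^{-2}(X_{ab}\chi)^{\TF}\big)=\tfrac23\ba^{-2}X_a\Delta_X\chi+\cO_1=\frac2{3\ba^2f}X_a\p_t^m\alpha+\cO_1 .
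\]
This is exactly the lapse term in $\p_t^{m-1}$ of \eqref{b2}. The momentum constraint therefore becomes
\begin{equation}\label{W2}
X_bW_{ab}=\cO_1\quad\text{on }\cT .
\end{equation}
Similarly, $\p_t^{m-1}$ of \eqref{b3} gives
\begin{equation}\label{W3}
\big[\p_tW_{ab}+X_nW_{ab}-\tau n_cX_aW_{bc}\big]^\wedge=(1-\tau)\ba^{-2}[X_nX_{ab}\chi]^\wedge+\cO_1\quad\text{on }\cT .
\end{equation}
In the first term on the right, the indices $a,b$ are tangential. It is thus a combination of the quantities $\p ZZ'\chi$ and $\cO_1$ terms, and \eqref{hidden} bounds its norm $\|\cdot\|_\cT^2$ by $\cE$.

By \eqref{Bop}, conditions \eqref{W2}--\eqref{W3} have the form required in Lemma \ref{lem:energy}(c), with $G=\cO_1$ and $\|G'\|_\cT^2\lesssim\cE$. It is essential that the term of top order appears only in $\hat G'$, that is, in the dissipative components. We obtain $|W(t)|_1^2\lesssim\cE$, and hence $|\p_t^{m-1}A(t)|_1^2\lesssim\cE$.

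Finally, for $0\le j\le m-2$,
\[
\Delta_X\p_t^jA=\p_t^{j+2}A+r_j+\cO^+_{m-2-j},\qquad\mathfrak B\p_t^jA=-\p_t^{j+1}\hat A+r_j'+\cO^+_{m-1-j}\ \text{ on }\cT .
\]
The lapse terms $r_j,r_j'$ satisfy $|r_j|_{m-2-j}+|r'_j|_{m-1-j}\lesssim|\alpha|_{m+1}$. Applying \eqref{ell} for $j=m-2,\dots,0$, we get $|A(t)|_m^2\lesssim\cE$. This completes the proof.
\end{proof}

\begin{lemma}\label{lem:exist}
Suppose that a smooth function $u^0$ satisfies the linear problem \eqref{w1}--\eqref{b3} to infinite order at $t=0$. Then this problem has a smooth solution $u$ on $[0,T]\times\Sigma$, with the same Taylor series as $u^0$ at $t=0$.
\end{lemma}

\begin{proof}
The problem is triangular. We solve first for $\alpha$ and $\Theta$, and then for $\beta$ and $A$, treating the coupling terms as smooth sources. After subtracting $u^0$, and an extension of the resulting Dirichlet data for $\beta$, each of the four problems has sources $F,G$ vanishing to infinite order at $t=0$. Its weak form is
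\[
\int_\Sigma(\p_t^2w,v)+(\fa^{ab}X_bw,X_av)+(\mathfrak lw,v)+\oint(\mathfrak d\,\p_tw,v)=\int_\Sigma(F,v)+\oint(G,v).
\]
Here $v\in H^1$, or $v\in H^1_0$ for the shift, for which we use the components $\theta_{ai}\beta^i$. The operator $\mathfrak l$ is of first order, and $\mathfrak d$ is a positive multiple of a time independent orthogonal projection. The principal form is symmetric and satisfies G\aa rding's inequality.

The standard Galerkin method \cite{LM} therefore applies. All time derivatives of the approximations vanish at $t=0$. We differentiate the equation $j$ times in $t$ and test with $\p_t^{j+1}w$. The terms containing $G$ or derivatives of the principal form are integrated by parts in time, and those containing derivatives of the damping coefficient are absorbed by the damping. This bounds $\p_t^jw$ in $L^\infty_tH^1$ for every $j$. Elliptic regularity then shows that the limit is smooth.
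\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (i) and (ii)]
We call a constant \emph{fixed} if it depends only on the quantities listed in (i). We extend $q,\psi$ smoothly to $[0,1]\times\Sigma$. The formal solution determines all time derivatives of $(u,z)$ at $t=0$, and $\cN_s(0)+\nn z_s(0)$ is bounded by a fixed constant.

Let $\mathcal U$ be the set of smooth $\bar u$ on $[0,T]\times\Sigma$ which have the Taylor series of the formal solution and satisfy $\sup_t\cN_s\le R$. This set is not empty if $R$ exceeds a fixed constant. To see this, extend the Taylor coefficients $u_j$ to $\mathbb R^3$, and let $\zeta$ be a cutoff equal to $1$ near $0$. Take the sum of $\frac{t^j}{j!}\zeta(t\sqrt{1-\Delta_y})u_j$ over those $j$ that occur in $\cN_s$, and add a Borel series of small norm for the remaining coefficients.

\smallskip
{\it Boundedness.} Given $\bar u\in\mathcal U$, let $\bar z$ solve \eqref{ode} with $u=\bar u$, and set $c=(\bar z,\ba)$. Since $\mathcal Z$ contains no derivative of $z$, we have $|\p_t\bar z|_s\le C(R,|\bar z|_s)$. We use \eqref{gain} and take $T$ small depending on $R$. Then $\bar z$ exists on $[0,T]$, $c$ stays in a fixed compact set $\mathcal K$, and $|\bar z|_s+\nn c_{s-1}$ is bounded by a fixed constant.

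Evaluate the sources $F_i,G_i$ on $(\bar u,\bar z)$. For $r\le2$, a quantity of order $r$ is bounded in the norm $\nn\cdot_{m-r}$ by $\cN_m(\bar u)+\nn{\bar z}_m$. This is the reason for using the norms $\nn\cdot$: the term $\p_y^2\bar z$ in $F_4$ is controlled in $\nn\cdot_{m-2}$, although it is not controlled in $|\cdot|_{m-1}$. By Proposition \ref{prop:red},
\[
\cF_s+\nn c_s\le C(R).
\]
By compatibility, $\bar u$ satisfies the resulting linear problem to infinite order at $t=0$. Let $u$ be the solution given by Lemma \ref{lem:exist}. Proposition \ref{prop:lin} yields
\[
\cN_s(u)(t)^2\le C_0+C(R)\int_0^t\big(1+\cN_s(u)^2\big),
\]
with $C_0$ fixed. We fix $R$ with $R^2\ge2C_0$, and then take $T$ small. Then $u\in\mathcal U$. Iterating the map $\bar u\mapsto u$, we obtain a sequence $(u^j,z^j)$.

\smallskip
{\it Convergence.} Let $d_j=\cN_{s-1}(u^{j+1}-u^j)$. From \eqref{ode} and Gr\"onwall's inequality,
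\[
\nn{z^j-z^{j-1}}_{s-1}\lesssim d_{j-1}+\int_0^td_{j-1}.
\]
The difference $u^{j+1}-u^j$ solves the linear problem with the coefficients of step $j$. Its sources are the differences of the $F_i,G_i$, together with differences of coefficients multiplied by the derivatives of $u^j$ that occur on the left of \eqref{w1}--\eqref{b3}. These derivatives are bounded in the norms that make up $\cF_{s-1}$, because $\cN_s(u^j)\le R$. For instance, $\nn{\p^2A^j}_{s-3}\lesssim|A^j|_s$. Hence $\cF_{s-1}\lesssim d_{j-1}+\int_0^td_{j-1}$. Proposition \ref{prop:lin} with $m=s-1$ and Gr\"onwall's inequality give
\[
d_j(t)^2\le C\int_0^td_{j-1}^2 .
\]
Thus $\sum_j\sup_td_j<\infty$, and the sequence converges to a solution of the reduced problem.

\smallskip
{\it Smoothness.} Let $m>s$, and suppose that $\cN_{m-1}(u^j)+\nn{z^j}_{m-1}$ is bounded on $[0,T]$ uniformly in $j$. By \eqref{tame} and \eqref{ode}, the quantities $\nn{z^j}_m$ and $\cF_m$ at step $j$ are bounded by $C_m(1+\cN_m(u^j)+\int_0^t\cN_m(u^j))$. Proposition \ref{prop:lin} and Gr\"onwall's inequality then give
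\[
\cN_m(u^{j+1})(t)^2\le C_m+C_m\int_0^t\cN_m(u^j)^2 .
\]
This bounds the sequence at level $m$ on the same interval. By induction on $m$, the limit is smooth.

\smallskip
{\it Conclusion.} For $T$ small, $\Phi=y-\int_0^t\beta$ is $C^1$-close to the identity and fixes $\p\Sigma$. It is therefore a diffeomorphism of $\Sigma$, and $|\Phi|_{s+1}$ is bounded. Proposition \ref{prop:red} gives a smooth solution of the original problem, and composition with $\Phi^{-1}$ gives the bound for $\|U\|_s$.

We now apply the difference estimate above to two solutions, keeping the initial term $\cR(0)$ and the difference of the boundary data. This proves (ii) in the coordinates $y$. To return to the coordinates $x$, we use
\[
|w\circ\Phi^{-1}-w'\circ\Phi'^{-1}|_k\lesssim|w-w'|_k+|w'|_{k+1}|\Phi-\Phi'|_k ,
\]
with $k=s$ for the lapse and shift and $k=s-1$ for the other fields. The same estimate shows that two smooth solutions which agree at some time agree for a short time afterwards. Uniqueness follows.
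\end{proof}

\section{Vanishing of the constraints: Solution to the EVE}\label{sec:eve}

It remains to prove part (iii). Let $U$ be a smooth solution with $H=M=C=\Theta=0$ at $t=0$, and let ${\bf G}$ be the Einstein tensor of ${\bf g}$. With $e_0=\alpha^{-1}\p_0$, the Gauss, Codazzi and second variation equations read
\begin{gather}
{\bf G}(e_0,e_0)=\tfrac12H,\qquad{\bf G}(e_0,\p_i)=-M_i,\label{GC}\\
{\bf R}_{ij}=-\alpha^{-1}(L_0K_{ij}+D_iD_j\alpha)+R_{ij}+KK_{ij}-2K_{ik}K^k{}_j .\label{second}
\end{gather}
Set $C_i=\tg_{ij}C^j$, so that $S_{ij}=D_{(i}C_{j)}+\ell$. Equations \eqref{K}, \eqref{A} and \eqref{second} give
\[
{\bf R}_{ij}^{\TF}=-S_{ij}^{\TF}+\ell,\qquad\gamma^{ij}{\bf R}_{ij}=H-2\alpha^{-1}\p_0\Theta+\ell .
\]
By \eqref{GC}, the scalar curvature of ${\bf g}$ is $2\gamma^{ij}{\bf R}_{ij}-H$. Thus
\begin{equation}\label{Gij}
{\bf G}_{ij}=-S_{ij}^{\TF}+\gamma_{ij}\big(\tfrac43\alpha^{-1}\p_0\Theta-\tfrac16H\big)+\ell .
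\end{equation}
In particular, ${\bf G}=0$ as soon as $H,M,C,\Theta$ vanish identically.

Below, $\simeq$ denotes equality up to terms that are linear, with smooth coefficients, in $H$, $M$, $C$, $\Theta$ and the first derivatives of $C,\Theta$. The contracted Bianchi identity and \eqref{C} give
\begin{equation}\label{bianchi}
L_0H\simeq-2\alpha\dv M,\qquad L_0M_i\simeq-\alpha D^j{\bf G}_{ij},\qquad L_0C_i=2\alpha(M_i+D_i\Theta)+\ell ,
\end{equation}
where $D^j{\bf G}_{ij}$ is the divergence of the spatial tensor \eqref{Gij}. We also have $D^jS^{\TF}_{ij}\simeq\frac12\Delta C_i+\frac16D_i\dv C$.

\subsection{The BSSN system}

Here $\Theta\equiv0$. Set $\Xi=H+\dv C$. Then \eqref{Gij}--\eqref{bianchi} become
\[
L_0\Xi\simeq0,\qquad L_0(D_jC_i)\simeq2\alpha D_jM_i,\qquad L_0M_i\simeq\alpha D^j\big(\tfrac12D_jC_i+\tfrac16\gamma_{ij}\Xi\big),
\]
where the omitted terms are bounded by $|M|+|\Xi|+|C|+|DC|$. Since $(\dv C)^2\le3|DC|^2$, the density
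\[
e=|M|^2+\tfrac14|DC|^2+\tfrac16\Xi\dv C+\Xi^2+|C|^2
\]
is positive definite. It satisfies
\[
\p_0e=D^j\Big(\alpha M^iD_jC_i+\tfrac13\alpha\,\Xi M_j\Big)+O(e).
\]
Both $M$ and $\beta$ vanish on $\cT$, so there is no flux, and $\frac d{dt}\int_\Sigma e\lesssim\int_\Sigma e$. Hence $e\equiv0$.

\subsection{The Z4c system}

By \eqref{Theta} and \eqref{C}, $H$ and $M$ are now linear in $C,\Theta$ and their first derivatives. We write $O_k$ for any expression linear in $C,\Theta$ and their derivatives up to order $k$, with smooth coefficients.

Substituting $H=2\alpha^{-1}\p_0\Theta-\dv C+O_0$ in \eqref{Gij}--\eqref{bianchi}, we find $L_0(M_i+D_i\Theta)=\frac12\alpha\Delta C_i+O_1$. Differentiating \eqref{C} and \eqref{Theta} and using \eqref{bianchi}, we then obtain
\begin{equation}\label{sub}
\p_t^2C-\Delta_XC=O_1,\qquad\p_t^2\Theta-\Delta_X\Theta=O_1
\end{equation}
in the coordinates $(t,y)$. The initial data for \eqref{sub} vanish, so $C$ and $\Theta$ vanish to infinite order at $t=0$.

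Condition \eqref{bc3} is not a Dirichlet condition for $C$. As in \cite[\S4]{FS}, we therefore work with a modified quantity that does vanish on $\cT$:
\[
V_i=M_i+\tfrac43D_i\Theta=\frac1{2\alpha}\p_tC_i+\tfrac13D_i\Theta+O_0 .
\]
By \eqref{sub}, $\p_t^2V-\Delta_XV=O_2$. The definition of $V$ gives
\[
\nn C_2\lesssim I:=|V|_2+|\Theta|_3+|C|_2,\qquad\text{and hence}\qquad\nn{O_1}_1+\nn{O_2}_0\lesssim I .
\]
We apply \eqref{enid} to $\p_tV$, which vanishes on $\cT$. In view of \eqref{bc5}, we may also apply Lemma \ref{lem:energy}(a) to $\p_t^2\Theta$. We then recover the spatial derivatives by elliptic estimates and \eqref{gain}, as in Step 1 of Proposition \ref{prop:lin}. The result is
\[
|V(t)|_2^2+|\Theta(t)|_3^2\lesssim\int_0^tI^2 .
\]
By \eqref{gain}, the same bound holds for $|C(t)|_2^2$. Gr\"onwall's inequality gives $I\equiv0$. Thus $C,\Theta$, and with them $H,M$, vanish identically.

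In both cases ${\bf G}=0$, by \eqref{GC} and \eqref{Gij}. This completes the proof of Theorem \ref{main}.\qed

\end{document}
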